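\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\GG{\mathbb{G}}\def\AA{\mathbb{A}}
\def\cO{\mathcal{O}}\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}
\def\fg{\mathfrak{g}}\def\ft{\mathfrak{t}}\def\fn{\mathfrak{n}}
\def\fl{\mathfrak{l}}\def\fs{\mathfrak{s}}\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\hht}{ht}

\title[K\"ahler--Einstein metrics on hyperplane sections]{K\"ahler--Einstein metrics on hyperplane sections of generalized Grassmannians}
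\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the adjoint varieties of types $F_4$, $E_6$, $E_7$, $E_8$, we prove that a hyperplane section, smooth or not, is K-semistable or K-polystable exactly when it is semistable or polystable in the sense of invariant theory. The corresponding component of the K-moduli space is a weighted projective space. We also obtain K\"ahler--Einstein metrics on all the smooth hyperplane sections of $\OG(2,2r)$ for $r\ge 40$, and on the general hyperplane section of $G(k,N)$ for $N$ large and $3\le k\le N/2-1$. The proofs rest on a Wronskian estimate, which replaces a divisor over the variety by a lattice in a nilpotent Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

A generalized Grassmannian $G/P$ is a Fano manifold with a K\"ahler--Einstein metric. Its smooth hyperplane sections are again Fano, apart from trivial cases, and one would like to know whether they carry such a metric too. The answer can be negative, as for the hyperplane section of $G(2,5)$, which is not even K-semistable \cite{Fu}; see \cite{ADV,Sa} for related obstructions. Benedetti and Manivel \cite{BM} computed the automorphism groups of the smooth hyperplane sections $H_x$ of the adjoint variety of a simple Lie algebra $\fg$, where $x\in\fg$. They deduced from Matsushima's theorem that there is no K\"ahler--Einstein metric when $x$ is not semisimple. This leaves open the existence question.

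The existence results we know of concern varieties of small dimension, like Gushel--Mukai manifolds \cite{LW}, or with very large symmetry groups, like the symmetric varieties of \cite{LPY}. The difficulty comes from the index. Even for smooth hypersurfaces in projective space, the method of Abban and Zhuang was made to work when the dimension is at least the cube of the index \cite{AZ1,AZ2}. Going further has required finite covers \cite{AGP}, specializations \cite{CDG} or a close study of singular limits \cite{LX}; see \cite{XZ} for a survey. A hyperplane section of an adjoint variety has dimension $2n$ and index $n$, and in general its connected automorphism group is only a maximal torus of $G$.

Our first result settles the problem for the four large exceptional Lie algebras, for which $n=7,10,16,28$.

\begin{theorem}\label{thm1}
Let $\fg$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $H_x$ be the hyperplane section of its adjoint variety defined by a nonzero $x\in\fg$.
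\begin{enumerate}
\item $H_x$ is K-semistable if and only if $x$ is not nilpotent.
\item $H_x$ is K-polystable if and only if $x$ is semisimple.
\item The K-polystable $H_x$ form a connected component of the K-moduli space. It is isomorphic to $\PP(d_1,\ldots,d_r)$, where the $d_i$ are the fundamental degrees of the Weyl group.
\end{enumerate}
\end{theorem}

Together with the description of the smooth sections in \cite[Section 8]{BM}, this shows that every smooth hyperplane section is K\"ahler--Einstein in types $E_6,E_7,E_8$. In type $F_4$ they are all K-semistable, and Matsushima's obstruction is the only one.

We then turn to the classical types.

\begin{theorem}\label{thm2}
Let $N\ge 80$ and let $x\in\fso_N$ be regular semisimple. Then $H_x\subset\OG(2,N)$ admits a K\"ahler--Einstein metric. For $N$ even, this covers all the smooth hyperplane sections.
\end{theorem}

\begin{theorem}\label{thm3}
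There is an integer $N_0$ such that for $N\ge N_0$ and $3\le k\le N/2-1$, the general hyperplane section of $G(k,N)$ is K-stable, and therefore K\"ahler--Einstein.
\end{theorem}

The three proofs follow the same pattern. Given a divisor $E$ over $H_x$, we bound the order of vanishing of sections along $E$ by a Wronskian, built from the derivations that are logarithmic along $E$. In a suitable moving frame, the leading terms of these derivations form a lattice in the Lie algebra of a unipotent group. This group acts with a dense orbit on a very singular degeneration of $H_x$, which has enough symmetry for Kempf's theorem \cite{Ke} to control all lattices at once. The degeneration is itself K-unstable. What saves us is that the lattice is closed under brackets.

Passing to initial terms in order to bound singularities goes back at least to \cite{dFEM}, and our successive degenerations of linear series are in the spirit of \cite{AZ1}. Filtering a representation by the action of a nilpotent algebra is the idea behind PBW degenerations \cite{FFL}. The local geometry of adjoint varieties that we use can be found in \cite{LM}.

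We do not settle the case of $G_2$, of $\fso_N$ for $N<80$, or of the non regular elements in type $B$. For the Grassmannians of Theorem \ref{thm3} we only treat general sections.

\section{Preliminaries}

We refer to \cite{Xu} for K-stability and K-moduli. Let $H$ be a Fano variety with klt singularities, with $-K_H=\cO_H(\iota)$, and let $r_m=h^0(\cO_H(m))$. For a divisorial valuation $v$, denote by $A(v)$ its log discrepancy, and let
$$S(v)=\lim_{m\to\infty}\frac{1}{mr_m}\max\sum_{i=1}^{r_m}v(s_i),\qquad \beta(v)=A(v)-\iota S(v),$$
where the maximum is taken over the bases of $H^0(\cO_H(m))$. We use the following criteria, in which $T$ is a torus acting on $H$.

\begin{theorem}[\cite{BJ,LWX,Zh}]\label{criteria}\
\begin{enumerate}
\item If $\inf_v A(v)/S(v)>\iota$, then $H$ is K-stable.
\item If $\beta(v)\ge 0$ for all $T$-invariant $v$, then $H$ is K-semistable.
\item If $H$ is K-semistable but not K-polystable, it has a $T$-equivariant special test configuration which is not a product, and whose valuation satisfies $\beta(v)=0$.
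\end{enumerate}
\end{theorem}

A K-polystable Fano manifold is K\"ahler--Einstein \cite{CDS,Ti}.

A $T$-invariant valuation $v$ can be twisted by a rational cocharacter $\chi$: one sets $v_\chi(f)=v(f)+\langle\chi,\gamma\rangle$ for $f$ of weight $\gamma$. The result is divisorial or trivial, and $\beta(v_\chi)-\beta(v)$ is the Futaki invariant of $\chi$ \cite[Section 3]{Li}. For a test configuration, twisting amounts to a base change followed by a change of the $\GG_m$-action, so it preserves the property of being a product.

We will often compute mean weights as follows. Let $B$ be a standard graded algebra of Krull dimension $c+1$ with a $\GG_m$-action, whose mean weight on $B_m$ is $wm+o(m)$. If $f\in B_1$ is a nonzerodivisor of weight $\tau$, the mean weight on $(B/f)_m$ is
\begin{equation}\label{mean}
\frac{(c+1)w-\tau}{c}\,m+o(m).
\end{equation}

Now let $X\subset\PP(\fg)$ be an adjoint variety, not of type $A$ or $C$. It has dimension $2n+1$ and index $n+1$. We identify $\fg$ with its dual by the Killing form, and fix a maximal torus $T$ of the adjoint group $G$, with Lie algebra $\ft$.

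Every $H_x$ specializes to the Schubert divisor, which is normal with rational singularities. So $H_x$ is a Gorenstein Fano variety with canonical singularities, and $-K_{H_x}=\cO(n)$. If a cocharacter acts on $x$ with weight $\tau$, then adjunction and \eqref{mean} show that its Futaki invariant on $H_x$ is a nonzero multiple of
\begin{equation}\label{futaki}
\Big(1-\frac{n}{2n+1}\Big)\tau .
\end{equation}

\begin{lemma}\label{twist}
Let $x\in\ft$ and let $v$ be a $T$-invariant divisorial valuation on $H_x$. There is a twist $v_\chi$, with $\beta(v_\chi)=\beta(v)$, which is either trivial or whose center contains a $T$-semistable point with finite stabilizer.
\end{lemma}

\begin{proof}
The Futaki invariant vanishes on $T$ by \eqref{futaki}. For each weight $\gamma$ of $H^0(\cO_{H_x}(1))$, take the minimum of $v$ on the corresponding weight space. The lower convex envelope of these values is a piecewise linear function on the root polytope. Choose a maximal domain of linearity containing the origin, and twist by the opposite of the gradient. Then the weights of the linear forms that do not vanish on the center have this domain as their convex hull. A general point of the center has the required properties.
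\end{proof}

In particular, the vector field defined by $x$ does not vanish at this point.

\section{General strategy}

\subsection{Wronskians}
Let $G$ be a reductive group and $X=G[o]\subset\PP(V)$ a closed orbit, with homogeneous coordinate ring $R=\oplus R_m$. The dual $V_m$ of $R_m$ contains the vector $o^m$. Let $H\subset X$ be a klt Fano subvariety. We always suppose $m$ large.

Fix a prime divisor $E$ over $H$. Let $O$ be the strict henselization of its local ring, $K$ the fraction field, $v$ the valuation and $\pi$ a uniformizer. Complete $\pi$ into \'etale coordinates $\pi,z_2,z_3,\ldots$ at the generic point of $E$. The module of logarithmic derivations is
$$\Lambda=O\pi\partial_\pi\oplus O\partial_{z_2}\oplus O\partial_{z_3}\oplus\cdots$$
It is closed under brackets, and $v(Df)\ge v(f)$ for $D\in\Lambda$.

Let $W$ be a complex vector space. The valuation of a vector of $W\otimes K$ is the minimal valuation of its coordinates. The \emph{covolume} of an $O$-lattice in $W\otimes K$ is the valuation of the determinant of a basis. If $H$ is smooth at the generic point of the center of $E$, a local basis of $\Omega^1_H$ maps $\Lambda$ to a lattice of covolume $A(v)$.

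A \emph{frame} is an element $g\in G(O)$ such that $g[o]$ is the generic point of $H$. For a derivation $D$, let $\mu(D)=g^{-1}Dg\in\fg\otimes K$. Fix a cocharacter of $G$ fixing $[o]$, hence compatible gradings of $\fg$ and $V_m$. The degree of a vector is the highest degree of its nonzero components. We suppose that $\mu(D)$ has positive degree whenever $D\neq0$.

For $j>0$, let $\Lambda_j$ be the module of the degree $j$ components of those $\mu(D)$, $D\in\Lambda$, that have degree at most $j$. Let $L_m\subset V_m\otimes K$ be the $O$-module spanned by the vectors $\xi_1\cdots\xi_k\,o^m$, where each $\xi_i$ lies in some $\Lambda_j$.

\begin{lemma}\label{wronskian}
For any basis $(s_i)$ of $H^0(\cO_H(m))$ and any $w_1,\ldots,w_{r_m}\in L_m$,
$$\sum v(s_i)\le v(w_1\wedge\cdots\wedge w_{r_m}).$$
\end{lemma}

\begin{proof}
By multilinearity we may suppose that each $w_l$ is a product $\xi_1\cdots\xi_k\,o^m$. Lift $\xi_i$ to $D_i\in\Lambda$, and let
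$$\tilde w_l=g^{-1}D_1\cdots D_k(go^m)=(D_1+\mu(D_1))\cdots(D_k+\mu(D_k))\,o^m .$$
Differentiating the coefficients does not raise the degree, while the $\xi_i$ have positive degrees. So $\tilde w_l$ is $w_l$ plus terms of lower degree, and $\bigwedge w_l$ is a graded component of $\bigwedge\tilde w_l$.

The vector $g\tilde w_l$ annihilates the ideal of $H$, and its pairing with $s_i$ is $D_1\cdots D_k\langle s_i,go^m\rangle$, of valuation at least $v(s_i)$. Since $g\in G(O)$ we get
$$\sum v(s_i)\le v(\det\langle s_i,g\tilde w_l\rangle)=v\Big(\bigwedge\tilde w_l\Big)\le v\Big(\bigwedge w_l\Big).\qedhere$$
\end{proof}

\subsection{Homogeneous models}
Let $\fn=\oplus_{j>0}\fn_j$ be a graded subalgebra of $\fg$. Let $P_m\subset\CC[\fn]$ be the space of polynomials $\xi\mapsto\langle s,\exp(\xi)o^m\rangle$, for $s\in R_m$. We make three assumptions.
\begin{itemize}
\item $\dim P_m=r_m$.
\item A connected semisimple subgroup $M\subset G$ fixes $o$ and acts irreducibly on each nonzero $\fn_j$.
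\item There is $\gamma\in G(K)$, fixing $o$ and the grading, such that $\Ad(\gamma^{-1})\Lambda_j$ is a lattice in $\fn_j\otimes K$ for each $j$. We denote its covolume by $a_j$.
\end{itemize}
Let $h_m\in\wedge^{r_m}\CC[\fn]$ generate $\det P_m$, and let $h_m^\vee\in\wedge^{r_m}V_m$ generate $\det P_m^\vee$. The space $\wedge^{r_m}\CC[\fn]$ is multigraded by the degrees with respect to the $\fn_j$.

\begin{prop}\label{model}
If $h_m$ has a nonzero component of multidegree $(d_j)$, then for any basis $(s_i)$ of $H^0(\cO_H(m))$,
$$\sum v(s_i)\le\sum_j\frac{d_j\,a_j}{\dim\fn_j}+v(\gamma h_m^\vee).$$
\end{prop}

\begin{proof}
Call $h$ this component. It is fixed by $M$. By \cite[Corollary 3.5]{Ke}, the stabilizer of an unstable vector lies in a proper parabolic subgroup. Since $M$ acts irreducibly on the $\fn_j$, we conclude that $h$ is semistable for $\prod\SL(\fn_j)$. Let $I$ be a homogeneous invariant of degree $c>0$ with $I(h)\ne0$.

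Choose $g_j\in\GL(\fn_j\otimes K)$ mapping $\fn_j\otimes O$ onto $\Ad(\gamma^{-1})\Lambda_j$, and let $h'$ be the pull-back of $h$ by $(g_j)$. Over an algebraic closure of $K$, each $g_j$ is the product of a unimodular matrix by a scalar of valuation $a_j/\dim\fn_j$. So $v(I(h'))=c\sum d_ja_j/\dim\fn_j$. Hence some coordinate $\Delta$ of $h'$ in the monomial basis satisfies $v(\Delta)\le\sum d_ja_j/\dim\fn_j$.

Extracting the coefficient of a monomial in an element of $P_m$ means pairing it with a rational multiple of a symmetrized product $\xi_1\cdots\xi_k\,o^m$. So, up to a constant, $\Delta\cdot\gamma h_m^\vee$ is a wedge product of elements of $L_m$. We conclude by Lemma \ref{wronskian}.
\end{proof}

When letting $m$ go to infinity, we pass to a subsequence along which the ratios $d_j/mr_m$ converge.

\subsection{Two lemmas}
The first lemma converts information on brackets into inequalities between covolumes.

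\begin{lemma}\label{pfaffian}
Let $\omega$ be a skew-symmetric form on $O^c$ whose reduction modulo $\pi$ has rank at least $\rho$. If $\omega$ takes values in $\pi^dO$ on a sublattice of covolume $a$, then $\rho d\le 2a$.
\end{lemma}

\begin{proof}
Choose a basis $(f_i)$ of $O^c$ such that the sublattice is spanned by the $\pi^{e_i}f_i$. A nonzero Pfaffian of the reduction provides at least $\rho/2$ disjoint pairs $\{i,j\}$ for which $\omega(f_i,f_j)$ is a unit. For each of them $d\le e_i+e_j$.
\end{proof}

The second lemma will show that the center of a Heisenberg algebra contributes enough to the Wronskians.

\begin{lemma}\label{jordan}
Let $B$ be a standard graded algebra of Krull dimension $c\ge6$, with a locally nilpotent derivation $\partial$ of degree zero. Suppose that $B_1$ contains a regular sequence $z_0,z_1,z_2,w_0,w_1$ on which $\partial$ acts by $z_2\mapsto z_1\mapsto z_0\mapsto0$ and $w_1\mapsto w_0\mapsto 0$. Then
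$$\sum_{k\ge1}\rank(\partial^k|B_m)\ge\Big(\frac{7}{3c}+o(1)\Big)\,m\dim B_m .$$
\end{lemma}

\begin{proof}
Let $W$ be the span of the sequence and $\bar B=B/WB$. Ranks cannot increase when we pass to the graded space of a $\partial$-stable filtration. So we may replace $B$ by $\bar B\otimes S^\bullet W$, with $\partial$ acting trivially on $\bar B$. Then $\partial$ is part of an $\fsl_2$-triple, with weights $2,0,-2,1,-1$ on $W$.

A Jordan block of size $s$ contributes $s(s-1)/2$ to the sum. This differs by at most $s/2$ from the sum of the absolute values of its weights. We must therefore compute the mean absolute value of the weights on $B_m$.

As $m$ grows, the exponents of the five variables, divided by $m$, are distributed like five barycentric coordinates of a uniform point in a simplex with $c$ vertices. So the mean is asymptotic to $m/c$ times the expectation of $|2Y_1-2Y_2+Y_3-Y_4|$, for independent standard exponential variables $Y_i$. The characteristic function of $2Y_1-2Y_2+Y_3-Y_4$ is
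$$\frac{1}{(1+4s^2)(1+s^2)}=\frac{4/3}{1+4s^2}-\frac{1/3}{1+s^2},$$
so this expectation is $\frac43\cdot2-\frac13=\frac73$.
\end{proof}

We will apply this to spaces of polynomials on which $\partial$ is the derivative with respect to a coordinate $t$. The sum of the ranks is then the total degree in $t$ of the space of leading terms with respect to $t$.

\section{The exceptional adjoint varieties}

In this section $\fg$ has type $F_4$, $E_6$, $E_7$ or $E_8$. Let $\theta$ be the highest root and $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$ the grading defined by $\theta^\vee$. We take $o=e_{-\theta}$, and denote by $\hat X$ the affine cone over $X$.

Let $\alpha$ be the simple root in $\fg_1$, and $\alpha'=\theta-\alpha$. These two roots generate a copy of $\fsl_3$. The connected centralizer $M$ of this subalgebra has type $A_2$, $A_2\times A_2$, $A_5$ or $E_6$, and
$$\fg_1\oplus\fg_2=\fg_\alpha\oplus J^-\oplus J^+\oplus\fg_{\alpha'}\oplus\fg_\theta .$$
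Here $J^-$ and $J^+$ are irreducible $M$-modules of dimension $n-1$, put in duality by the bracket with values in $\fg_\theta$. On the five summands, $\alpha^\vee$ has weights $2,1,0,-1,1$, and $\alpha'^\vee$ has weights $-1,0,1,2,1$.

\subsection{A regular sequence}

\begin{lemma}\label{regular}
For $w\in\fg_1$ general, the linear forms
$$e_{\alpha'},\ e_\alpha,\ e_\theta,\ \theta^\vee,\ e_{-\theta},\ w,\ [e_{-\theta},w]$$
form a regular sequence in $R$.
\end{lemma}

\begin{proof}
Since $R$ is Cohen--Macaulay, it is enough to show that they cut out a subset of codimension seven in $\hat X$. Let $\fs$ be the copy of $\fsl_2$ defined by $\theta$, and $\fl$ its centralizer, so that $\fg=\fs\oplus\fl\oplus(\CC^2\otimes\fg_1)$. Let $\Sigma^\rho$ be the set of points of $\hat X\cap\fs^\perp$ whose last component has rank $\rho\in\{0,1,2\}$.

For a long root $\gamma$, the Schubert cell of $[e_\gamma]$ has codimension $\hht(\theta^\vee)+\hht(\gamma^\vee)$ if $\gamma<0$, and one less if $\gamma>0$. Therefore $\hat X\cap\fg_{\ge0}$ has codimension $h^\vee(\fg)-h^\vee(\fl)=5,6,8$ or $12$, where $h^\vee$ is the dual Coxeter number. All its components contain $e_\theta$, so $Y=\hat X\cap(\fl\oplus\fg_1)$ has codimension at least six. We deduce the following.
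\begin{itemize}
\item $\Sigma^2$ has codimension three. Indeed its points have trivial stabilizer in $\fs$, so the three equations are transverse there.
\item $\Sigma^1\subset\SL_2\cdot Y$ has codimension at least five, since $Y$ is stable under a Borel subgroup of $\SL_2$.
\item $\Sigma^0$ is the closure of the minimal nilpotent orbit of $\fl$. Its codimension is $2(h^\vee(\fg)-h^\vee(\fl))\ge10$.
\end{itemize}

The projection to $\fg_{-1}$ maps $\Sigma^\rho\setminus Y$ equivariantly to an orbit of the Levi group with Lie algebra $\fg_0$. This orbit is the punctured cone over $LG(3,6)$, $G(3,6)$, the spinor variety of dimension $15$, or $E_7/P_7$, minimally embedded. Hyperplane sections of these varieties are integral, so $e_\alpha$ and $e_{\alpha'}$ cut the orbit in codimension two.

Hence $\Sigma^\rho\cap\{e_\alpha=e_{\alpha'}=0\}$ has codimension at least $7-\rho$. At a point of $\Sigma^\rho$, the last two equations impose $\rho$ linear conditions on $w$. The claim follows by counting dimensions.
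\end{proof}

\subsection{The local inequality}
Let $\vartheta\in H^0(\Omega^1_X(1))$ be the contact form. The order of a differential form on $H_x$ along a divisor $E$ is the minimal valuation of its values on $\Lambda$.

\begin{prop}\label{local}
Let $x\in\fg$ be nonzero, and let $v=\ord_E$ for a prime divisor $E$ over $H_x$. Suppose that the center of $E$ contains a point where the vector field $x$ does not vanish. Then $\beta(v)\ge0$. In case of equality,
$$\ord\big(\vartheta\wedge(d\vartheta)^{n-1}\big)\le n\ord(\vartheta).$$
\end{prop}

\begin{proof}
We may suppose that the point is $[o]$. Then $x$ has no component in $\fg_2$, and a nonzero component in $\fg_1$. Since $\fg_1$ is an irreducible $\fg_0$-module, we may also suppose that the component of $x$ in $\fg_{\alpha'}$ is nonzero.

\smallskip\noindent\emph{The lattice.}
The group $\exp(\fg_1\oplus\fg_2)$ acts simply transitively on a neighborhood of $[o]$, and we take for frame $g$ the generic point of $H_x$ in this group. We grade $\fg$ by $2\alpha^\vee+3\alpha'^\vee$. The five summands of $\fg_1\oplus\fg_2$ then have degrees $1,\ldots,5$. Let
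$$\fn=J^-\oplus J^+\oplus\fg_{\alpha'}\oplus\fg_\theta .$$

Differentiating the equation of $H_x$ gives $\langle g^{-1}x,[\mu(D),o]\rangle=0$. In this relation, the coefficient of the $\fg_\alpha$-component of $\mu(D)$ is a unit at $[o]$. So $H_x$ is smooth at $[o]$, and the $\fn$-components of $g^{-1}dg$ form a local basis of $\Omega^1_{H_x}$. Therefore $\Lambda_1=0$, and $\Lambda_2,\ldots,\Lambda_5$ are lattices in the summands of $\fn$. Their covolumes are nonnegative and
$$a_2+a_3+a_4+a_5=A(v).$$

The identity $\mu([D,D'])=D\mu(D')-D'\mu(D)+[\mu(D),\mu(D')]$ shows that $[\Lambda_2,\Lambda_3]\subset\Lambda_5$. Since the pairing between $J^-$ and $J^+$ is perfect,
\begin{equation}\label{bracket}
a_2+a_3\ge(n-1)a_5 .
\end{equation}

\smallskip\noindent\emph{The model.}
The orbit $\exp(\fn)[o]$ is the open set of the hyperplane section $\{e_{\alpha'}=0\}$ where $e_\theta\ne0$. By Lemma \ref{regular}, $P_m=(R/e_{\alpha'})_m$, so Proposition \ref{model} applies with $\gamma=1$.

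Let $z$ and $t$ be coordinates on the central subspaces $\fg_{\alpha'}$ and $\fg_\theta$ of $\fn$. Up to a constant, the linear form $e_\alpha$ restricts to $z$. By Lemma \ref{regular} again, $B=R/(e_{\alpha'},e_\alpha)$ embeds, degree by degree, in the ring of polynomials on $\{z=0\}$. Comparing dimensions, we see that the lowest terms of $P_m$ with respect to $z$ form the space $\oplus_k z^kB_{m-k}$. We then take the leading terms with respect to $t$.

This selects a nonzero component of $h_m$, which is multihomogeneous since $h_m$ is an eigenvector of $\alpha^\vee$ and $\alpha'^\vee$. Let $\delta_j=\lim d_j/mr_m$. As $B$ has Krull dimension $2n$, we have $\delta_4=1/(2n+1)$. Lemmas \ref{jordan} and \ref{regular}, applied to the derivation $e_\theta$ of $B$, give
$$\delta_5\ge\frac{2n}{2n+1}\cdot\frac{7}{6n}=\frac{7}{6n+3}>\frac1n .$$

Now consider the degrees of polynomials with respect to $\alpha^\vee$ and $\alpha'^\vee$. Their mean on $R_m$ is $m$ in both cases, because $G$ is semisimple. The equation $e_{\alpha'}$ has degrees $2$ and $-1$. So \eqref{mean} gives
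$$\delta_2+\delta_5-\delta_4=\frac{2n}{2n+1},\qquad \delta_3+\delta_5+2\delta_4=\frac{2n+3}{2n+1},$$
that is, $\delta_2=\delta_3=1-\delta_5$. Proposition \ref{model} yields
$$S(v)\le(1-\delta_5)\frac{a_2+a_3}{n-1}+\frac{a_4}{2n+1}+\delta_5a_5,$$
or equivalently
$$\beta(v)\ge\frac{n+1}{2n+1}\,a_4+(n\delta_5-1)\Big(\frac{a_2+a_3}{n-1}-a_5\Big).$$
This is nonnegative by \eqref{bracket}.

\smallskip\noindent\emph{Equality.}
If $\beta(v)=0$, then \eqref{bracket} is an equality. In our frame, $\vartheta$ is the $\fg_\theta$-component of $g^{-1}dg$, so it has order $a_5$. Lift bases of $\Lambda_2,\Lambda_3,\Lambda_5$ to $\Lambda$. The lifts of $\Lambda_2$ and $\Lambda_3$ are killed by $\vartheta$. Up to sign, $d\vartheta$ is the bracket on $\Lambda_2\times\Lambda_3$, and it vanishes on the lifts of $\Lambda_2\times\Lambda_2$. So the value of $\vartheta\wedge(d\vartheta)^{n-1}$ on these $2n-1$ derivations has valuation $a_5+a_2+a_3=na_5$.
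\end{proof}

\subsection{Semisimple elements}

\begin{prop}\label{polystable}
If $x\in\ft$ is nonzero, then $H_x$ is K-polystable.
\end{prop}

\begin{proof}
By Lemma \ref{twist} and Proposition \ref{local}, $\beta\ge0$ on all the $T$-invariant divisorial valuations, so $H_x$ is K-semistable. Suppose it is not K-polystable, and let $\cH\to\AA^1$ be a test configuration as in Theorem \ref{criteria}(3), with central fiber $H_0$. After twisting, its valuation $v=c\ord_E$ falls under the equality case of Proposition \ref{local}. The torus $T\times\GG_m$ acts on $H_0$ with finite kernel, since otherwise some twist of $\cH$ would be trivial.

Extend $\cO(1)$ equivariantly to a divisorial sheaf $\cL$ on $\cH$. It is $\mathbb Q$-Cartier, because its $n$-th reflexive power is anticanonical. As $\cH$ is klt, $\cL$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. Its restriction $L_0$ to $H_0$ has no higher cohomology, by Kawamata--Viehweg vanishing. So $H^0(L_0)\simeq\fg/\CC x$ as $T$-modules, and
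$$\dim H^0(L_0)^T=r-1,\qquad r=\dim T.$$

Let $s$ be the coordinate on $\AA^1$. After multiplication by a power of $s$, the form $\vartheta$ extends across $H_0$ and restricts to a nonzero $L_0$-valued one-form $\vartheta_0$ on its smooth locus. This form is $T$-invariant, and is an eigenvector of $\GG_m$.

At the generic point of $H_0$, the functions $\pi/s^c,z_2,z_3,\ldots$ are relative \'etale coordinates, and the first one is a unit. So $\Omega^1_{\cH/\AA^1}$ is generated there by $d\pi/\pi,dz_2,dz_3,\ldots$, which is the basis dual to that of $\Lambda$. The last statement of Proposition \ref{local} therefore says that $\vartheta_0\wedge(d\vartheta_0)^{n-1}\ne0$.

Contraction with $\vartheta_0$ maps the Lie algebra of $T\times\GG_m$, of dimension $r+1$, to $H^0(L_0)^T$. So its kernel has dimension at least two. A vector field in this kernel is tangent to the distribution $\ker\vartheta_0$ and preserves it. Hence it lies in the kernel of $d\vartheta_0$ restricted to this distribution, which is generically a line. But a torus acting with finite kernel has finite generic stabilizers, so two independent elements of its Lie algebra are generically independent as vector fields. This is a contradiction.
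\end{proof}

\subsection{Isomorphisms and deformations}
We need to extend the lifting theorem of \cite{BM} to isomorphisms between possibly singular sections. See \cite{BEH} for related results on smooth Hessenberg varieties.

\begin{lemma}\label{lifting}
The family of hyperplane sections is versal at every $H_x$. Any isomorphism $H_x\simeq H_{x'}$ is induced by an automorphism of $\fg$.
\end{lemma}

\begin{proof}
We first check that $H^i(T_X(-k))=0$ for $i=1,2$ and $k\ge0$. For $k=0$ this is Bott's theorem. Otherwise we use the contact distribution $F\simeq F^\vee(1)$ and the sequences
$$0\to F\to T_X\to\cO(1)\to0,\qquad 0\to\cO(-1)\to\Omega^1_X\to F^\vee\to0 .$$
For $k\ge2$ the claim follows from Kodaira--Nakano vanishing. For $k=1$, the only cohomology of $F^\vee$ is $H^1(F^\vee)=\CC$. The connecting map from $H^0(\cO_X)$ to this space is an isomorphism, because $H^0(T_X(-1))=0$ \cite{Wa}. This proves the claim.

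As a consequence, $H^1(T_X(-k)|_{H_x})=0$ for all $k\ge0$. For $k=0$ we get that $H^0(\cO_{H_x}(1))\to\Ext^1(\Omega^1_{H_x},\cO_{H_x})$ is surjective. Since the base of our family is smooth, this is versality.

Let $C$ be the cone over $H_x$. It is normal, so its module $T^1_C$ of first order deformations embeds in that of the punctured cone. By the conormal and Euler sequences and the previous vanishing, the part of $T^1_C$ of degree $-k$ is covered by $H^0(\cO_{H_x}(1-k))$, for $k\ge1$. So it vanishes for $k\ge2$, and for $k=1$ it is spanned by the class of the deformation $x:\hat X\to\AA^1$.

It follows by induction on the order that a graded deformation of $C$, with a parameter of degree one, is determined up to isomorphism by its first order class. In particular the class of $x:\hat X\to\AA^1$ is nonzero, since $X$ is not a cone.

An isomorphism $H_x\simeq H_{x'}$ preserves $\cO(1)$, because the Picard group has no torsion. So it identifies the two cones. After rescaling $x'$, the deformations defined by $x$ and $x'$ have the same class, and our isomorphism extends to a graded automorphism of $\hat X$. Finally $\Aut(X)=\Aut(\fg)$ by \cite{De}.
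\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
If $x$ is nilpotent, the Jacobson--Morozov theorem provides a cocharacter acting on $x$ with weight two. By \eqref{futaki}, $H_x$ is not K-semistable.

Otherwise, let $x=x_s+x_n$ be the Jordan decomposition. A cocharacter centralizing $x_s$ degenerates $H_x$ to $H_{x_s}$, which is K-polystable by Proposition \ref{polystable}. By openness of K-semistability, $H_x$ is K-semistable. If $x_n\ne0$, then $H_x\not\simeq H_{x_s}$ by Lemma \ref{lifting}. The K-polystable degeneration being unique \cite{LWX}, $H_x$ is not K-polystable. This proves (1) and (2).

By Lemma \ref{lifting}, the semistable locus of $\PP(\fg)$ maps smoothly onto an open substack of the K-moduli stack. This substack contains the K-polystable degenerations of all its points. So its good moduli space $Z$ is a normal open subspace of the K-moduli space. We get a surjective morphism
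$$\PP(d_1,\ldots,d_r)=\PP(\ft)/W=\PP(\fg)/\!/G\longrightarrow Z .$$
It is injective by Lemma \ref{lifting}: the only outer automorphism, in type $E_6$, acts on $\ft$ as $-1$ modulo the Weyl group $W$. By Zariski's main theorem it is an isomorphism. Then $Z$ is proper, hence also closed in the K-moduli space. \qed

\section{Types B and D}

Let $q$ be a nondegenerate symmetric form on $\CC^N$, with $N\ge80$, and let $n=N-4$. We see $x\in\ft$ as a skew-symmetric form. Then $H_x\subset G(2,N)$ parametrizes the planes that are isotropic for both $q$ and $x$. The eigenvalues of $x$ are $\pm x_1,\ldots,\pm x_r$, together with $0$ if $N$ is odd. Since $x$ is regular, the $x_k^2$ are distinct, and they are nonzero if $N$ is odd.

By Theorem \ref{criteria} and Lemma \ref{twist}, Theorem \ref{thm2} is a consequence of the following statement.

\begin{prop}\label{orthogonal}
Let $v=\ord_E$ be $T$-invariant. If its center contains a $T$-semistable point with finite stabilizer, then $\beta(v)>0$.
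\end{prop}

The proof occupies the rest of this section. We apply Section 3 to $X=G(2,N)$ and $G=\GL_N$.

\subsection{The frame}
Let $U\subset O^N$ be the generic point of $H_x$, and $U^\perp$ its orthogonal for $q$. The form $x$ defines a map $U^\perp/U\to U^\vee$. It is nonzero modulo $\pi$, since the vector field $x$ does not vanish on the center.

Over $K$ this map has rank two. Indeed a plane where the rank drops either contains an eigenvector or has the form $\langle u,xu\rangle$, and such planes depend on fewer than $N<2n$ parameters. The kernel is thus a direct summand of rank $n-2$, on which the reduction of $q$ has rank at least $n-4$.

We can therefore choose a frame with columns
$$u_1,u_2;\quad y_1,\ldots,y_{n-4};\quad r_1,r_2;\quad p_1,p_2;\quad z_1,z_2$$
with the following properties.
\begin{itemize}
\item The $u_i$ span $U$, and the $y_a$ are orthonormal for $q$.
\item $q(u_i,z_j)=\delta_{ij}$, and $q(u_i,\cdot)$ vanishes on the other columns.
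\item $x(u_i,\cdot)$ vanishes on the columns $u,y,r$, and $(x(u_i,p_j))=\diag(1,\varpi)$ for some nonzero $\varpi\in O$.
\end{itemize}
Let $\kappa=v(\varpi)$, and let $\gamma$ divide the column $p_2$ by $\varpi$. We give degrees $0,4,5,6,8$ to the five groups of columns.

Differentiating the relations $q(u_i,u_j)=q(u_i,y_a)=x(u_1,u_2)=0$ shows that, after conjugation by $\gamma$, the leading term of $\mu(D)$ lies in one of the following constant spaces:
\begin{itemize}
\item $\fn_y$, made of the maps $Y:u\to y$, accompanied by $-{}^tY:y\to z$;
\item $\fn_r$, made of all the maps $u\to r$;
\item $\fn_p$, made of the symmetric maps $u\to p$;
\item $\fn_z$, made of the skew-symmetric maps $u\to z$.
\end{itemize}
Their dimensions are $2(n-4),4,3,1$, and they are irreducible under $M=\SL_2\times\SO_{n-4}\times\SL_2$. Their sum $\fn$ is a Lie algebra, whose only nonzero bracket is $\wedge^2\fn_y\to\fn_z$. Conjugation by $\gamma$ multiplies two of the three coordinates of $\fn_p$ by $\varpi$. So the covolumes of Proposition \ref{model} satisfy
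$$A(v)=a_y+a_r+(a_p-2\kappa)+a_z,$$
where the four terms are nonnegative.

\subsection{The model}
Represent a plane by a $2\times N$ matrix. We now denote its columns by $u_i,y_a,r_i,p_i,z_i\in\CC^2$, and write $[\,,]$ for the determinant on $\CC^2$. The orbit $\exp(\fn)[o]$ is the part of the scheme
$$q_0=2u_1z_1+2u_2z_2+\sum y_a^2=0\ \ \text{in }S^2\CC^2,\qquad x_0=[u_1,p_1]+[u_2,p_2]=0$$
where $[u_1,u_2]\neq 0$. Let $R^0$ be the ring of $\SL_2$-invariants of the integral complete intersection $\{q_0=0\}$. It has Krull dimension $2n+2$. Let $B=R^0/x_0$.

Consider the $2\times2$ matrices $a=(u_1,u_2)$ and $a'=(-z_2,z_1)$. The space $\fn_z$ acts by the derivation $a'\mapsto a$. We claim that $x_0$ and the five Pl\"ucker forms
$$[u_1,u_2],\quad [u_1,z_1]+[u_2,z_2],\quad [z_1,z_2],\quad [u_1,r_1]+[u_2,r_2],\quad [z_1,r_2]-[z_2,r_1]$$
form a regular sequence in $R^0$.

The map $(y_a)\mapsto\sum y_a^2$ is flat, so it is enough to show that these six equations have codimension six in the space of the other columns. The first three of the five forms say that $a$ and $a'$ span an isotropic subspace for the determinant. The other three equations are linear in $r$ and $p$. There are four strata:
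\begin{itemize}
\item $a,a'$ independent: codimension $3$, with three more conditions;
\item $a,a'$ dependent and $a\ne0$: codimension $4$, with two more conditions;
\item $a=0$ and $a'\neq0$: codimension $5$, with one more condition;
\item $a=a'=0$: codimension $8$.
\end{itemize}
This proves the claim. Hence $P_m=B_m$, and this space has dimension $r_m$, as both numbers are computed by the same Koszul complex. Moreover Lemma \ref{jordan} applies to $B$.

Next we compute mean degrees in $R^0$. Give weight $w$ to the four columns $r,p$, and weight one to the others. By the Molien--Weyl formula, the Hilbert series of $R^0$ at $e^{-\epsilon}$ is asymptotic, as $\epsilon\to0$, to a constant times
$$\epsilon^{-(2n+2)}\int_{\mathbb R}\frac{s^2\,ds}{(1+s^2)^{N-5}(w^2+s^2)^4}.$$
The logarithmic derivative of this Beta integral at $w=1$ is $-4\eta$, where
$$\eta=\frac{2N-5}{N-1}=2-\frac3{n+3}.$$
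Elements of $R^0_m$ have total degree $2m$. So their mean degree in each of the four columns $r,p$ is asymptotic to $2\eta m/(2n+2)$. The columns $u$ and $z$ play symmetric roles in $q_0$. So if $y$ has weight one, $z$ has weight two and the other columns have weight zero, the mean weight is asymptotic to $(2-8\eta/(2n+2))m$.

We choose the component of $h_m$ of maximal degree in $\fn_z$, and let $b=(2n+1)\lim d_z/mr_m$. Lemma \ref{jordan} gives $b\ge7/3$. By \eqref{mean}, the limits of $(2n+1)d_r/mr_m$, $(2n+1)d_p/mr_m$ and $(2n+1)d_y/mr_m$ are respectively
$$4\eta,\qquad 4\eta-1,\qquad 2(2n+2-4\eta-b).$$

There remains the term $v(\gamma h_m^\vee)$. Take a basis of $(R^0/[u_1,p_1])_m$ whose elements are homogeneous in $p_2$. It is also a basis of $B_m$, because rescaling $p_2$ degenerates $x_0$ to $[u_1,p_1]$. Pairing $\gamma h_m^\vee$ with this basis and using \eqref{mean}, we get
$$v(\gamma h_m^\vee)\le-\Big(\frac{2\eta}{2n+1}+o(1)\Big)\kappa\,mr_m .$$

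Let $\zeta=a_y/(n-4)$. Collecting terms in Proposition \ref{model}, we obtain
\begin{equation}\label{SBD}
(2n+1)S(v)\le\eta A(v)+(2n+2-n\eta-b)\zeta+\frac{\eta-1}3a_p+(b-\eta)a_z .
\end{equation}

\subsection{Brackets}
We return to the frame. Let $\Theta$ be the one-form with the four components $q(u_1,du_2)$ and $x(u_i,du_j)$, the latter being symmetric in $i,j$. The lattice $\Theta(\Lambda)\subset O^4$ has covolume $a_z+a_p$.

If $\mu(D)$ and $\mu(D')$ have degree four, then $\Theta(D)=\Theta(D')=0$, so that $\Theta([D,D'])=-d\Theta(D,D')$. A linear form $\lambda$ on $O^4$ consists of a skew-symmetric $2\times2$ matrix $\lambda_0$ and a symmetric one $\lambda_1$. With suitable normalizations, $\lambda(d\Theta)$ is given on $\fn_y\otimes O$ by the restriction of
$$\omega_\lambda=\lambda_0\otimes q+\lambda_1\otimes x .$$
So $\omega_\lambda$ takes values in $\lambda(\Theta(\Lambda))$ on $\Lambda_4$. For $\lambda_1=0$, Lemma \ref{pfaffian} gives
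\begin{equation}\label{BD1}
a_z\le\zeta .
\end{equation}

\begin{lemma}\label{BD2}
$a_z+a_p\le 3a_y/(n-10)$.
\end{lemma}

\begin{proof}
We first show that the reduction of $\Theta(\Lambda)$ has rank at least two. Since $v$ is $T$-invariant, $\Lambda$ contains the vector fields from $\ft$. Let us evaluate them at a semistable point of the center.

In an eigenbasis of $x$, this point is a $2\times N$ matrix. It has columns $f_k,f_k'$ for the eigenvalues $\pm x_k$, and one more column $f_0$ if $N$ is odd. The equations of $H_x$ are
$$\sum f_kf'_k+f_0^2=0,\qquad\sum x_k[f_k,f'_k]=0 .$$
The values of $\Theta$ on $\ft$ are spanned by the vectors $([f_k,f'_k],x_kf_kf'_k)$. Suppose that these are all proportional.

If $x_k[f_k,f'_k]\ne0$ for some $k$, the second equation gives another such index $j$. The discriminant of $f_kf'_k$ is $[f_k,f'_k]^2$, so proportionality forces $x_j^2=x_k^2$, which is impossible. Hence the products $f_kf'_k$ with $x_k\ne0$ are multiples of a single square $f^2$, with $f\neq 0$. At most one term of the first equation remains, and it must be a multiple of $f^2$ as well.

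Thus $f_0\in\CC f$, and for each $k$, either $f_k,f'_k\in\CC f$ or one of them is zero. So there is a cocharacter with weight one on the columns outside $\CC f$, and weight zero on the other nonzero columns. It has positive weight on all the nonzero Pl\"ucker coordinates, contradicting semistability.

The elementary divisors of $\Theta(\Lambda)$ therefore have valuations $0,0,e_3,e_4$, with $e_3\le e_4$. We now bound the rank of $\omega_\lambda$ over the residue field, for $\lambda\ne0$. On the eigenspace of $x$ with eigenvalue $\xi$, this form is governed by the matrix $\lambda_0+\xi\lambda_1$, whose determinant is $\det\lambda_0+\xi^2\det\lambda_1$.

So $\omega_\lambda$ has rank at least $2N-4$, unless $\lambda_0=0$ and $\lambda_1$ has rank one. In this exceptional case the rank is at least $N-2$. The columns $u,y$ span a subspace of codimension six, to which the columns $u$ are orthogonal for both $q$ and $x$. Hence on $\fn_y$ the rank is at least $2N-28=2(n-10)$, and at least $N-14=n-10$ in the exceptional case.

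The exceptional $\lambda$ form a cone over a smooth conic, which contains no plane. Lemma \ref{pfaffian} gives $e_3\le a_y/(n-10)$ and $e_4\le2a_y/(n-10)$.
\end{proof}

\subsection{Conclusion}
By \eqref{BD1}, we may replace $b$ by $7/3$ in \eqref{SBD}. Let $\epsilon=\frac1n+\frac3{n+3}$. Then \eqref{SBD} reads
\begin{multline*}
\frac{2n+1}n\beta(v)\ge\epsilon(A(v)-a_y)+\Big(\frac43-4\epsilon\Big)\zeta\\
-\frac{n}{3(n+3)}(a_p+a_z)-\frac4{n+3}a_z .
\end{multline*}
By \eqref{BD1} and Lemma \ref{BD2}, the right hand side is at least
$$\epsilon(A(v)-a_y)+\Big(\frac43-\frac{20}n-\frac{n(n-4)}{(n+3)(n-10)}\Big)\zeta .$$
For $n\ge76$ we have $\frac43-\frac{20}n>1.07$, while the last fraction is smaller than $1.05$. Since $A(v)>0$, we get $\beta(v)>0$. This proves Proposition \ref{orthogonal}.

For $N$ even, the smooth hyperplane sections are those defined by regular semisimple elements \cite[Section 8]{BM}. The proof of Theorem \ref{thm2} is complete. \qed

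\section{Type A}

Let $H\subset G(k,N)$ be defined by a general $k$-form $x$, with $k\ge3$ and $w=N-2k\ge2$. It is smooth, of dimension $d=k(N-k)-1$ and index $N-1$. Let $v=\ord_E$ for a prime divisor $E$ over $H$.

\subsection{The main inequality}
At a point $U$ of $H$, the differential of $x$ is a $k\times(N-k)$ matrix $\varphi$. On the universal hyperplane section, which is a bundle over $G(k,N)$, this matrix is a submersion. The ideal of maximal minors of a generic $k\times(k+w)$ matrix has log canonical threshold $w+1$ \cite{Do}. By generic smoothness, the valuation $\kappa$ of the ideal of maximal minors of $\varphi$ on $H$ satisfies
\begin{equation}\label{lct}
\kappa\le A(v)/(w+1).
\end{equation}

Choose a frame with columns $u_1,\ldots,u_k$, then $y_1,\ldots,y_w$, then $p_1,\ldots,p_k$. We ask that the $u_i$ span $U$, that $\varphi$ vanish on the columns $y$, and that it equal $\diag(1,c_2,\ldots,c_k)$ on the columns $p$. Then $\kappa=\sum v(c_i)$. We give degrees $0,2,3$ to the three groups of columns, and let $\gamma$ divide $p_i$ by $c_i$.

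After conjugation by $\gamma$, the leading terms of $\mu$ span the abelian Lie algebra $\fn=\fn_y\oplus\fn_p$, where $\fn_y=\Hom(\CC^k,\CC^w)$ and $\fn_p=\fsl_k$. Both summands are irreducible under $M=\SL_k\times\SL_w$. We have
$$A(v)=a_y+(a_p-k\kappa),$$
with both terms nonnegative. The model is the hyperplane section defined by the trace of the block $u\to p$. It is integral, so $\dim P_m=r_m$.

The mean degree of $R_m$ in each column is $km/N$. Let $\eta=(d+2)/N$, which is bigger than one. By \eqref{mean}, the limits of $(d+1)d_y/mr_m$ and $(d+1)d_p/mr_m$ are $kw\eta$ and $k^2\eta-1$.

As in the previous section, we bound $v(\gamma h_m^\vee)$ by degenerating the trace to its first term. This gives $v(\gamma h_m^\vee)\le-(k\eta/(d+1)+o(1))\kappa\,mr_m$. Proposition \ref{model} now reads
$$(d+1)S(v)\le\eta A(v)+(\eta-1)\frac{a_p}{k^2-1},$$
or equivalently
\begin{equation}\label{SA}
\frac{d+1}{N-1}\,\beta(v)\ge(\eta-1)\Big(\frac{A(v)}{N-1}-\frac{a_p}{k^2-1}\Big).
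\end{equation}

\subsection{Proof of Theorem \ref{thm3}}
By Theorem \ref{criteria} and \eqref{SA}, it is enough to show that $a_p/(k^2-1)\le CA(v)$ for a constant $C<1/(N-1)$ independent of $v$.

\medskip\noindent\emph{First case: $k\ge3\sqrt N$.}
By \eqref{lct}, $a_p\le(1+k/(w+1))A(v)$. Since $w\ge2$,
$$(N-1)\Big(1+\frac k{w+1}\Big)\le N-1+k+\frac23k^2<k^2-1,$$
and we are done.

\medskip\noindent\emph{Second case: $k<3\sqrt N$.}
Let $\sigma$ be the $\fsl_k$-valued one-form whose entry $\sigma_{ij}$ is obtained by substituting $du_j$ for $u_i$ in $x(u_1,\ldots,u_k)$. The lattice $\sigma(\Lambda)$ has covolume $a_p$.

Let $W$ be the span of the columns $y$. Substituting two vectors of $W$ for $u_l$ and $u_i$ in $x(u_1,\ldots,u_k)$ defines a skew-symmetric form $\Omega_{li}$ on $W$, and the matrix $\Omega$ is itself skew-symmetric. Let $\lambda$ be a $k\times k$ matrix modulo scalars, seen as a linear form on $\fsl_k$. On the kernel of $\sigma$, the two-form $\sum\lambda_{ij}d\sigma_{ij}$ only depends on the components in $\fn_y$. It is given by
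$$\omega_\lambda=\Omega\lambda+{}^t(\Omega\lambda)\in S^2\CC^k\otimes\wedge^2W^\vee .$$
As before, $\omega_\lambda$ takes values in $\lambda(\sigma(\Lambda))$ on $\Lambda_2$.

For $\lambda$ not scalar, let $\rho(\lambda)=2$ if $\lambda$ has rank one modulo scalars, and $\rho(\lambda)=3$ otherwise. We claim that there is a skew-symmetric form $\Omega_0$ on $\CC^k$ for which the quadratic form $z\mapsto\Omega_0(z,\lambda z)$ has rank at least $\rho(\lambda)$.
\begin{itemize}
\item If $\lambda$ has rank one, the quadratic form is a product of two linear forms, which can be chosen independent since $k\ge3$.
\item If the minimal polynomial of $\lambda$ has degree at least three, take $\Omega_0=\xi\wedge\xi\lambda$, for a covector $\xi$ with $\xi,\xi\lambda,\xi\lambda^2$ independent.
\item In the remaining case there are covectors with $\xi,\xi\lambda,\xi',\xi'\lambda$ independent, and we take $\Omega_0=\xi\wedge\xi'$.
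\end{itemize}

Let $t$ be the least integer with $t(t-1)/2>2kN$, so that $t=O(N^{3/4})$. We claim that for $x$ general,
\begin{equation}\label{rankA}
\rank\omega_\lambda\ge\rho(\lambda)(w-t)
\end{equation}
for all $U\in H$, all $w$-dimensional subspaces $W\subset\ker\varphi$, and all non scalar $\lambda$.

Fix such a triple, and consider the linear space of forms $x$ for which $U\in H$ and $W\subset\ker\varphi$. Inside this space we can add to $\Omega$ any tensor $\Omega_0\otimes\omega$, with $\omega\in\wedge^2W^\vee$. This adds $s\otimes\omega$ to $\omega_\lambda$, where $s$ has rank at least $\rho(\lambda)$. Consider the set of those $\omega$ for which \eqref{rankA} fails. Its points at infinity have corank at least $t$, so its codimension is at least $t(t-1)/2$. The triples depend on at most $2kN$ parameters, and the claim follows.

Let $e_1\ge\cdots\ge e_{k^2-1}$ be the valuations of the elementary divisors of $\sigma(\Lambda)$. The linear forms $\lambda$ with $\lambda(\sigma(\Lambda))\subset\pi^{e_j}O$ span a space of dimension at least $j$ modulo $\pi$. The matrices of rank one form a variety of dimension $2k-1$. So Lemma \ref{pfaffian} and \eqref{rankA} give
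$$e_j\le\frac{a_y}{w-t}\ \text{ for all }j,\qquad e_j\le\frac23\cdot\frac{a_y}{w-t}\ \text{ for }j\ge2k .$$
Since $(2k-1)/(k^2-1)\le5/8$, we obtain
$$\frac{a_p}{k^2-1}\le\frac78\cdot\frac{A(v)}{w-t}.$$
Finally $w-t=N-O(N^{3/4})$, uniformly in $k$, so that $\frac78(N-1)<w-t$ for $N$ large. \qed

\end{document}
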